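# One martingale for the nonasymptotic law of the iterated logarithm for M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Brunel, Dalalyan and Schreuder, with its original hypotheses and constants, by applying Ville's inequality once for each tail. There is no union bound over epochs and no appeal to an iterated-logarithm bound for sums. The core argument takes about half a page. It bounds the crossing probability of a general boundary and gives the theorem with leading constant 4. A better mixing measure in the same martingale gives the stated constant 3.4. This also closes a gap in the preprint's proof.

## 1. Statement and context

Let $Y,Y_1,Y_2,\dots$ be i.i.d., let $\Theta\subset\mathbb R$ be an open interval, and let $\phi$ be a loss. The assumptions are those of [1].

- **(A1)** $\Phi(\theta)=\mathbb E\phi(Y,\theta)$ is finite for every $\theta$. Almost surely, $\phi(Y,\cdot)$ is convex and tends to infinity at the boundary of $\Theta$.
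- **(A2)** $\Phi$ has a unique minimizer $\theta^*$. There are $\alpha,r>0$ such that $\Phi(\theta)\ge\Phi(\theta^*)+\frac\alpha2(\theta-\theta^*)^2$ whenever $\theta\in\Theta$ and $|\theta-\theta^*|\le r$.
- **(A3)** There is $\sigma>0$ such that, for every $\theta$, the variable $X=\phi(Y,\theta)-\phi(Y,\theta^*)$ satisfies $\mathbb E e^{\lambda(X-\mathbb EX)}\le e^{\lambda^2\sigma^2(\theta-\theta^*)^2/2}$ for all real $\lambda$.

Let $\hat\theta_n$ be any minimizer of $\sum_{i\le n}\phi(Y_i,\cdot)$.

**Theorem 1** (stated in [1, Theorem 1]). *Assume (A1)–(A3). Let $\delta\in(0,1)$, $L=\ln(10.4/\delta)$, $C=3.4$, and*
$$
a_n=\frac{C\sigma}{\alpha}\sqrt{\frac{\ln\ln 2n+0.72L}{n}}. \tag{1}
$$
*If $n_0$ is the first $n\ge1$ with $a_n\le r$, then*
$$
\mathbb P\big(\exists n\ge n_0:\ |\hat\theta_n-\theta^*|>a_n\big)\le\delta .
$$

### Earlier work

For sums, such bounds go back to Robbins and Siegmund [4], with explicit modern versions in [6, 7]. For convex M-estimators, Ferger [8] proves exponential bounds on $\mathbb P(\sup_{k\ge n}|\hat\theta_k-\theta^*|>x)$ at a fixed threshold $x$.

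The argument in [1] shows that $\hat\theta_n>\theta^*+t$ implies $\sum_{i\le n}Z_i(t)\ge\alpha nt/2$, for certain i.i.d. centered sub-Gaussian variables $Z_i(t)$. It then applies the iterated-logarithm bound of Howard et al. [7] to $\sum_{i\le n}Z_i(a_n)$.

That last step has a gap. The cited bound concerns the partial sums of one sequence, whereas here every summand changes with $n$. The bound fails for general triangular arrays. With independent Gaussian rows, the crossing probabilities are at least of the order of a negative power of $\ln n$, so a crossing occurs almost surely.

A conference version appeared as [2]. As I recall it, that version has different constants and uses peeling over geometric epochs. I have not been able to check its text, and nothing below depends on it. I know of no earlier complete proof with the constants in (1).

### What is new

We mix over the location at which the empirical risk is tested. Convexity then gives a deterministic lower bound on the mixture whenever the estimator crosses the boundary. A telescoping choice of weights gives the following inequality.

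**Theorem 2.** *Assume (A1)–(A3). Let $(a_n)$ be any positive nonincreasing sequence with $\sum a_n^2=\infty$, and let $n_0$ satisfy $a_{n_0}\le r$. Put $u_n=n\alpha^2a_n^2/(8\sigma^2)$. Then*
$$
\mathbb P\big(\exists n\ge n_0:\ |\hat\theta_n-\theta^*|>a_n\big)
\le2\sum_{n\ge n_0}(1-e^{-u_n/n})e^{-u_n}
\le2\sum_{n\ge n_0}\frac{u_ne^{-u_n}}n .
$$

Section 2 proves this and deduces Theorem 1 with $C=4$. Sections 3 and 4 are longer and involve explicit arithmetic. Their only purpose is to lower 4 to 3.4. The multivariate and bandit results of [1] are not treated here.

The simplification is that one martingale replaces the epoch decomposition and the imported concentration theorem. Besides Jensen's and Hölder's inequalities, we use only **Ville's inequality** [3]: a nonnegative martingale satisfies $\mathbb P(\exists n:M_n\ge1)\le\mathbb EM_0$.

Several ingredients are classical. The method of mixtures, and mixing densities like $1/(t\ln^\gamma(1/t))$, are found in [4]. The last series in Theorem 2 is the one in the Robbins–Siegmund test for sample minima [5]. Locating a convex minimizer by the sign of a derivative is standard; see [8].

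## 2. The martingale

By symmetry, it suffices to bound upward crossings. Replace the loss by
$$
f(t)=\frac{\alpha}{2\sigma^2}\big[\phi(Y,\theta^*+2\sigma t/\alpha)-\phi(Y,\theta^*)\big].
$$
In these coordinates, write $\hat t_n$ for the estimator. The boundary is $t_n=\alpha a_n/(2\sigma)$, and $u_n=nt_n^2/2$.

Let $m$ be the first $n\ge n_0$ for which $t_n$ lies in the domain of $f$. An upward crossing is impossible for $n_0\le n<m$, and if no such $m$ exists there is nothing to prove.

For $0<t\le t_m$, put $D(t)=f(t)/t$ and $\mu(t)=\mathbb ED(t)$. Let $g(t)$ be the right derivative of $f$, and let $g_i$ be its copy for $Y_i$. The three assumptions give
$$
g(t)\ge D(t),\qquad \mu(t)\ge t,\qquad
\mathbb Ee^{\lambda D(t)}\le e^{\lambda\mu(t)+\lambda^2/2}\quad(\lambda\in\mathbb R). \tag{2}
$$
Define
$$
\rho(t)=\min_{0\le\lambda\le t_1}\mathbb Ee^{-\lambda g(t)} .
$$
The function being minimized is continuous and strictly convex in $\lambda$, and measurable in $t$. Its minimizer $\lambda(t)$ is therefore unique and measurable. By (2),
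$$
\rho(t)\le e^{-v^2/2}\qquad\text{whenever }0\le v\le\min(\mu(t),t_1). \tag{3}
$$

**Lemma 3.** *Let $\pi$ be a measure on $(0,t_m]$, of total mass $|\pi|$, such that*
$$
\int_{(0,t_n]}\rho^{-n}\,d\pi\ge1\qquad\text{for all }n\ge m. \tag{4}
$$
*Then $\mathbb P(\exists n\ge m:\hat t_n>t_n)\le|\pi|$.*

*Proof.* We may assume $|\pi|<\infty$. The process
$$
M_n=\int\rho(t)^{-n}\exp\Big(-\lambda(t)\sum_{i\le n}g_i(t)\Big)\,\pi(dt)
$$
is a nonnegative martingale with $M_0=|\pi|$. If $\hat t_n>t_n$, convexity gives $\sum_{i\le n}g_i(t)\le0$ for every $t\le t_n$. Hence $M_n\ge1$ by (4), and Ville's inequality applies. ∎

The measure $\pi$ may depend on the law of $Y$.

**Telescoping weights.** Suppose $q_j\in(0,1)$ is nondecreasing and $\rho(t_j)\le q_j$. Put an atom of mass $(1-q_j)q_j^{\,j}$ at $t_j$. The atoms with $n\le j<N$ contribute to (4) at least
$$
\sum_{j=n}^{N-1}(1-q_j)q_j^{\,j-n}
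\ \ge\ \sum_{j=n}^{N-1}(1-q_j)\,q_n\cdots q_{j-1}
\ =\ 1-q_n\cdots q_{N-1}. \tag{5}
$$

*Proof of Theorem 2.* Take $q_j=e^{-t_j^2/2}=e^{-u_j/j}$, as (3) allows, and use all the atoms $j\ge m$. Since $\sum t_j^2=\infty$, the right side of (5) tends to 1 as $N\to\infty$. Apply Lemma 3. ∎

**The iterated logarithm.** Consider (1) with any $C>10/3$. The numerator $\ln\ln2n+0.72L$ exceeds 1 and increases by at most $1/n$ from $n$ to $n+1$. Thus $a_n$ decreases, and $\sum a_n^2=\infty$. With $\beta=1-100/(9C^2)$, we have
$$
e^{-(1-\beta)u_n}=e^{-L}(\ln2n)^{-25/18}. \tag{6}
$$
Keeping two terms and bounding the rest by an integral gives
$$
\sum_{n\ge1}\frac1{n(\ln2n)^{25/18}}\le1.664+0.318+2.265<4.25 .
$$
Since $ue^{-\beta u}\le1/(e\beta)$, Theorem 2 bounds the crossing probability by
$$
\frac{8.5\,e^{-L}}{e\beta}<\frac{0.301}{\beta}\,\delta .
$$
For $C=4$ we have $\beta=11/36>0.301$. This proves Theorem 1 with 4 in place of 3.4.

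## 3. The constant 3.4

From now on $C=3.4$. Put
$$
\gamma=1.445,\qquad \ell=1.0404L>2.43,\qquad s=t_{18}.
$$
Then $u_n=\ell+\gamma\ln\ln2n$, $\beta=101/2601$, and $\ell-L=\beta\ell$.

Let $b$ be the first $n\ge m$ with $\mu(t_n)<t_1$, and let $b=\infty$ if there is none. Since $\mu(t)\ge t$, we have $b\ge2$. Set
$$
N=9b,\qquad
q_j=\begin{cases}e^{-t_1^2/2},&j<b,\\ e^{-t_j^2/2},&j\ge b.\end{cases}
$$
These $q_j$ are nondecreasing, and $\rho(t_j)\le q_j$ for $j\ge m$ by (3).

We keep the atoms with $j<N$ and replace the rest by a cheaper density. The two estimates needed are proved in Section 4.

**Lemma 4.** *If $b<\infty$, there is a measure $\pi'$ on $(0,t_N]$ such that*
$$
|\pi'|\le e^{-\ell}(0.48+0.45s+0.70s^2+0.12s^3)
$$
*and $\int_0^{t_j}\rho^{-n}\,d\pi'\ge q_j^{\,j-n}$ whenever $j\ge N$ and $1\le n\le j$.*

**Lemma 5.** *For $n\ge2$ and $u>0$, we have $n(1-e^{-u/n})e^{-\beta u}\le(\ln2n)^{25/18}$.*

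*Proof of Theorem 1.* The atoms with $m\le j<b$ have total mass at most
$$
\sum_{j\ge1}(1-e^{-u_1})e^{-ju_1}=e^{-u_1}<1.70e^{-\ell}.
$$
If $b=\infty$, they satisfy (4) by (5), and their mass is less than $5.2e^{-L}=\delta/2$, as required.

Otherwise let $\pi$ consist of $\pi'$ and the atoms with $m\le j<N$. For $n\ge N$, condition (4) is Lemma 4 with $j=n$. For $n<N$, Lemma 4 with $j=N$ contributes at least $q_N^{N-n}\ge q_n\cdots q_{N-1}$, which covers the deficit in (5). So (4) holds for all $n\ge m$.

By (6) and Lemma 5, the atoms with $b\le j<9b$ have total mass at most
$$
e^{-L}\sum_{j=b}^{9b-1}\frac1j\le e^{-L}\sum_{j=2}^{17}\frac1j<2.44e^{-L}.
$$
Here the first sum decreases with $b$: raising $b$ by one removes $1/b$ and adds nine terms, each at most $1/(9b)$. Therefore
$$
|\pi|\le2.44e^{-L}+e^{-\ell}P(s),\qquad P(s)=2.18+0.45s+0.70s^2+0.12s^3 .
$$

Since $u_{18}=9s^2$, we have $\ell>9s^2-1.845$. It follows that
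$$
\begin{aligned}
2.76e^{\beta\ell}&\ge2.56e^{0.349s^2}\ge2.56+0.89s^2+0.15s^4\\
&=P(s)+0.15(s-1.5)^2+0.15s^2(s-0.4)^2+0.016s^2+0.0425\\
&>P(s).
\end{aligned}
$$
Thus $|\pi|\le(2.44+2.76)e^{-L}=\delta/2$. Lemma 3 and symmetry finish the proof. ∎

## 4. The two estimates

### Proof of Lemma 4

So far we have used only $g\ge D$. The saving comes from the identity $g=D+tD'$, valid almost everywhere. The sub-Gaussian variable $D(t_b)$, whose mean is less than $t_1$, controls the upper tail of $tD'$.

Put
$$
w_j=(s+1)^2+t_1+3+\ln(j/18),\qquad h(t)=\Big(2\ln\frac{6s}{et}\Big)^{-\gamma}.
$$
Since $s>0.68$ and $t_1>1.9$, we have $w_{18}>7.7$. On $(0,t_N]\subset(0,s]$, define
$$
\pi'(dt)=e^{-\ell-7/8}\Big[\frac54h(t)+\frac{1.7\,w_{18}}{(\ln36)^\gamma}\,t\Big]\frac{dt}t .
$$

**Step 1: the mass.** We have
$$
\int_0^sh(t)\frac{dt}t=\frac{(\ln36-2)^{-0.445}}{0.89}<0.916,
\qquad \frac{1.7e^{-7/8}}{(\ln36)^\gamma}<0.1121 .
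$$
Also $t_1\le\sqrt{18}\,s$, because $u_1\le u_{18}$. Hence $sw_{18}\le s^3+6.243s^2+4s$, and the mass bound follows.

**Step 2: an average of $\rho$.** Fix $j\ge N$ and $n\le j$. Write $T=t_j$, $w=w_j$ and $z=1.7wT$, and let $k>1$ solve $k-1/k=z$. Let $\nu$ be the probability measure with density $kt^{k-1}/T^k$ on $(0,T)$. We claim that
$$
\int\rho\,d\nu\le q_j\Big(1+\frac1{8j}\Big). \tag{7}
$$

The ratio $u_{9b}/u_b$ decreases in $b$ and in $\ell$. Evaluating it at $b=2$, $\ell=2.43$ shows that it is less than $1.48$. Hence $T\le t_{9b}<0.41\,t_b$. For $t\le T$, put $R(t)=D(t_b)-D(t)$. Comparing $g(t)$ with the slope of the chord of $f$ over $[t,t_b]$ gives
$$
0\le g(t)-D(t)\le\frac{t_b}{t_b-t}R(t)\le1.7R(t). \tag{8}
$$

Since $k-1/k\ge2\ln k$, we have $e^{-z}\le k^{-2}=1-z/k$. As $e^{-x}$ is convex and decreasing, and $k\ge z$,
$$
e^{-x}\le1-\frac{\min(x,z)}k\le1-\frac xk+\Big(\frac xz-1\Big)_+\qquad(x\ge0).
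$$
Take $x=T(g(t)-D(t))=TtD'(t)$, so that $x/z\le R(t)/w$ by (8). Using $y_+\le e^{y-1}$ with $y=R(t)-w$, we obtain, for almost every $t$,
$$
e^{-Tg(t)}\le e^{-TD(t)}\Big(1-\frac{TtD'(t)}k\Big)+\frac{e^{-w-1}}w\,e^{D(t_b)-(T+1)D(t)}. \tag{9}
$$

The first term on the right, multiplied by the density of $\nu$, is the derivative of $(t/T)^ke^{-TD(t)}$. On $(0,T]$ the function $D$ is monotone, locally Lipschitz and bounded, because $0$ is interior to the domain of $f$. So the $\nu$-integral of this term is exactly $e^{-TD(T)}$. By (2), its expectation is at most $e^{-T^2/2}=q_j$.

For the second term, apply Hölder's inequality with exponents $T+2$ and $(T+2)/(T+1)$. Using (2), $\mu(t_b)<t_1$, $\mu(t)\ge0$ and $T\le s$, its expectation is at most
$$
\frac1w\,e^{t_1+(T+2)^2/2-w-1}
=\frac{q_j}w\,e^{t_1+(T+1)^2-w}
\le\frac{18e^{-3}}{7.7\,j}\,q_j<\frac{q_j}{8j}.
$$
Since $\rho(t)\le\mathbb Ee^{-Tg(t)}$, integrating (9) and taking expectations proves (7).

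**Step 3: Jensen's inequality.** Note that $\int\ln(T/t)\,d\nu=1/k$. For $p(t)=h(t)$ or $p(t)=t$, Jensen's inequality and (7) give
$$
\begin{aligned}
\int_0^T\rho^{-n}p\,\frac{dt}t
&=\frac1k\int\rho^{-n}p\,(T/t)^k\,d\nu\\
&\ge\frac ek\Big(\int\rho\,d\nu\Big)^{-n}\exp\int\ln p\,d\nu\\
&\ge\frac{e^{7/8}}k\,q_j^{-n}\exp\int\ln p\,d\nu .
\end{aligned}
$$
For $p(t)=t$, the last exponential equals $Te^{-1/k}$. For $p=h$, concavity of the logarithm shows that it is at least
$$
\big(2\ln(6s/T)-2+2/k\big)^{-\gamma}\ge(\ln2j)^{-\gamma},
$$
because $k>1$ and $36s^2/T^2=2j\,u_{18}/u_j\le2j$.

Moreover $w_{18}(\ln36)^{-\gamma}\ge w(\ln2j)^{-\gamma}$, because $w_{18}>\ln36$ implies $w\le w_{18}\ln(2j)/\ln36$. Add the two parts of $\pi'$ and use $e^{-\ell}(\ln2j)^{-\gamma}=q_j^{\,j}$ to get
$$
\int_0^T\rho^{-n}\,d\pi'\ge q_j^{\,j-n}\,\frac{5/4+ze^{-1/k}}k .
$$
The last fraction is at least 1, since
$$
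ze^{-1/k}\ge\Big(k-\frac1k\Big)\Big(1-\frac1k\Big)=k-1-\frac1k\Big(1-\frac1k\Big)\ge k-\frac54 .\qquad∎
$$

### Proof of Lemma 5

Put $c=\beta n$ and $x=e^{-u/n}$. The left side is $n(1-x)x^c$, and maximizing over $x\in[0,1]$ gives
$$
n(1-x)x^c\le\frac{nc^c}{(1+c)^{1+c}}\le\frac1{e\beta}<9.5 .
$$
This settles $n\ge128$, since $(\ln256)^{25/18}>10$.

For real $n\in[2,128]$, consider
$$
H=\ln\frac{nc^c}{(1+c)^{1+c}(\ln2n)^{25/18}}
$$
as a function of $\ln n$. The trapezoid bound $\ln(1+1/c)\le\frac12\big(\frac1c+\frac1{1+c}\big)$ gives
$$
H''=\frac c{1+c}-c\ln\Big(1+\frac1c\Big)+\frac{25}{18(\ln2n)^2}\ge-\frac12 .
$$
Between consecutive powers of two, $H$ therefore exceeds its chord by at most $(\ln2)^2/16<0.031$. Its values at those powers, rounded to three decimals, are:

| $n$ | 2 | 4 | 8 | 16 | 32 | 64 | 128 |
|---|---|---|---|---|---|---|---|
| $H$ | −0.040 | −0.087 | −0.055 | −0.033 | −0.055 | −0.124 | −0.225 |

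All are below $-0.032$, so $H<0$ throughout. ∎
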